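\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\kap}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}\par\nobreak\smallskip}
\numberwithin{equation}{section}

\begin{document}

\title[DNLS equation on the interval: critical mass and lifespan]{The derivative nonlinear Schr\"odinger equation on the interval: critical mass and lifespan}
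\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{DNLS equation, finite interval, Riemann-Hilbert problem, critical mass, blow-up in infinite time, lifespan}

\begin{abstract}
The Riemann-Hilbert representation of Xu and Fan for the derivative nonlinear Schr\"odinger (DNLS) equation on $[0,L]$ presupposes that a solution exists up to the final time. For zero Dirichlet data we find the sharp range of masses in which this is guaranteed. We first give a form of the representation that holds throughout the lifespan, with no condition on the zeros of the spectral functions. We then show that solutions of the critical mass $2\pi$ are global, and that their $H^1$ norm grows at most like $e^{Et/2}$, where $E$ is the energy. For every $E>0$ there is a solution of mass $2\pi$ that grows at exactly this rate. For mass $2\pi+\alpha$ and energy $E>0$ the lifespan is at least $E^{-1}\log(1/\alpha)-O(1)$, and there are solutions that blow up at time $E^{-1}\log(1/\alpha)+O(1)$.
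\end{abstract}

\maketitle

\section{Introduction}

The unified transform of Fokas \cite{f} expresses the solution of an integrable initial-boundary value problem through a Riemann-Hilbert problem. Fokas and Its \cite{fi} developed it for the nonlinear Schr\"odinger equation on an interval. Lenells \cite{l} treated the DNLS equation on the half-line, and Xu and Fan \cite{xf} treated it on an interval. The result of \cite{xf} is conditional in two respects. One must be given the solution on $[0,T]$, or else Neumann values satisfying the global relation. In addition, the spectral functions must have only finitely many simple zeros, in prescribed positions. The global relation was analyzed further in \cite{l2,lf}, where the unknown boundary values are characterized by nonlinear equations. These works do not decide for which $T$ such values exist.

Here we study this question for the problem
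\begin{gather}
iq_t+q_{xx}=i(|q|^2q)_x,\qquad 0<x<L,\label{dnls}\\
q(x,0)=q_0(x),\qquad q(0,t)=q(L,t)=0.\label{data}
\end{gather}
(The factor $i$ on the right of (\ref{dnls}) is missing from the equation as printed in \cite{xf}.) The unknown Neumann values are $g_1(t)=q_x(0,t)$ and $f_1(t)=q_x(L,t)$. The mass and the energy
\[
M=\int_0^L|q|^2dx,\qquad
E=\int_0^L\Big(|q_x|^2-\frac32|q|^2\im(\bar qq_x)+\frac12|q|^6\Big)dx
\]
are conserved.

Equation (\ref{dnls}) describes Alfv\'en waves in a plasma \cite{m}, and its Lax pair is due to Kaup and Newell \cite{kn}. On the line it is globally well-posed for every mass \cite{jlps,bp,hknv}. Bahouri and Perelman \cite{bp2} recently proved the same on the circle, together with an $H^1$ bound that is uniform in time. Less is known when there is a boundary. Problem (\ref{dnls})-(\ref{data}) is locally well-posed in $H^2$ \cite{ho16}. For $M<2\pi$ the energy controls the $H^1$ norm, by the argument of Hayashi and Ozawa \cite{ho}. Tan \cite{t} gave sufficient conditions for blow-up on an interval, and Wu \cite{w} proved that solutions of negative energy blow up on the half-line. Negative energy requires $M>2\pi$. For the half-line problem with nonzero Dirichlet data, see \cite{egt}. To our knowledge, the behavior at $M=2\pi$ and the sharp lifespan just above this mass have not been determined.

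In this paper we prove the following (Theorem \ref{main}).
\begin{itemize}
\item Every solution with $M=2\pi$ is global and satisfies $\|q_x(t)\|_{L^2}\le Ce^{E|t|/2}$.
\item For every $E>0$ there is a solution with $M=2\pi$ for which $e^{-Et/2}\|q_x(t)\|_{L^2}$ tends to a positive limit as $t\to+\infty$. Thus, in contrast with the circle, the interval admits blow-up in infinite time, and it occurs at the least possible mass.
\item Among data bounded in $H^1$, with mass $2\pi+\alpha$ and energy $E>0$, the shortest lifespan is $E^{-1}\log(1/\alpha)+O(1)$. In particular, blow-up in finite time occurs at every positive energy with mass arbitrarily close to $2\pi$.
\end{itemize}
We also show that the Riemann-Hilbert representation holds throughout the lifespan for sufficiently regular data, whatever the zeros of the spectral functions (Theorem \ref{rhp}). For $M\le2\pi$ it is therefore unconditional. On a fixed time interval $[0,T]$ and at energy $E>0$, it remains so up to a mass excess of order $e^{-ET}$, and no further. All of this concerns zero Dirichlet data, whereas \cite{xf} allows general ones.

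The growth is produced by a narrow soliton near $x=0$. Its tail generates a Neumann value, which feeds momentum into the soliton and narrows it further. The main new step is a two-sided estimate of this momentum flux with the exact constant (Lemma \ref{flux}).

Several tools are borrowed. The gauge transformations come from \cite{ho}, and the virial identities from \cite{g,t,w}. Lemma \ref{coer} is a quantitative form of the sharp Gagliardo-Nirenberg inequality of Sz.-Nagy \cite{n}; see \cite{dell} for a related approach by mass transport. The construction of a solution by estimates backward in time and compactness goes back to Merle \cite{me}. Blow-up in infinite time driven by soliton tails was obtained by Martel and Rapha\"el \cite{mr} for several solitons of the planar cubic Schr\"odinger equation. The use of a large circle to avoid zeros is due to Zhou \cite{z}, and was applied to the DNLS equation in \cite{jlps}.

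Section 2 contains the estimates for a given solution. In Section 3 we define the spectral functions, formulate the Riemann-Hilbert problem, and determine its range of validity.

\section{Analysis of a given solution}

We write $\|\cdot\|$ for the $L^2$ norm in $x$. Integrals without limits are taken in $x$ over the whole interval.

\hd{2.1 Gauge transformations and local solutions}

Put $\rho=|q|^2$, $m(x,t)=\int_0^x\rho$, and
\[
v=e^{-3im/4}q,\qquad j=\im(\bar vv_x),\qquad w=e^{-im}q,\qquad z=w_x+\tfrac i2|w|^2w.
\]
Direct computation, as in \cite{ho,w}, gives $m_t=-2j$, $E=\int(|v_x|^2-\frac1{16}\rho^3)$, and
\begin{gather}
iv_t+v_{xx}=F,\qquad F=-\big(j+\tfrac3{16}\rho^2\big)v,\label{veq}\\
iw_t+w_{xx}=-iw^2\bar z,\qquad iz_t+z_{xx}=iz^2\bar w.\label{wz}
\end{gather}
The traces of $z$ are $z(0,t)=g_1(t)$ and $z(L,t)=e^{-iM}f_1(t)$.

By a \emph{solution} on a compact time interval we mean a distributional solution $q\in L^\infty_tH^1_0$ with $q_x\in L^4_{x,t}$. Let
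\[
\cD=\{q_0\in H^3(0,L):\ q_0=q_0''=0\ \text{at}\ x=0\ \text{and}\ x=L\}.
\]

\begin{proposition}\label{local}
For $q_0\in H^1_0$ there is a unique maximal solution $q\in C((T_-,T_+);H^1_0)$, and $g_1,f_1\in L^2_{loc}$. On a time interval depending only on $L$ and on a bound for $\|q_0\|_{H^1}$, the norms of $q$ in $L^\infty_tH^1$ and of $q_x$ in $L^4_{x,t}$ are uniformly bounded, and $q,g_1,f_1$ are Lipschitz functions of $q_0$. In particular $\|q_x(t)\|\to\infty$ as $t\to T_+$ if $T_+<\infty$.

If $q_0\in H^2$, then $q\in C((T_-,T_+);H^2)$. If $q_0\in\cD$, then $q(t)\in\cD$ for all $t$ and $g_1,f_1\in H^1_{loc}$.
\end{proposition}

\begin{proof}
Since $H^1$ is an algebra, the computations leading to (\ref{wz}) are valid in $H^{-1}$ for every solution. The equation for $z$ may also be tested against $\cos(n\pi x/L)$, because the derivative of this function and its products with $|w|^2$ and $w^2$ lie in $H^1_0$. Hence $z$ is given by Duhamel's formula for the Neumann group.

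On $[0,\tau]$, $\tau\le1$, let $\|z\|_\cX$ be the sum of the norms of $z$ in $L^\infty_tL^2$ and $L^4_{x,t}$ and of its two traces in $L^2_t$. Zygmund's inequality \cite{zy} states that
\[
\Big\|\sum a_ne^{i(nx-n^2t)}\Big\|_{L^4(\mathbb T^2)}\le C\|a_n\|_{\ell^2}.
\]
Together with Parseval's identity in $t$, it shows that the Neumann group maps $L^2$ into $\cX$. Therefore
\[
\|z\|_\cX\le C\|z(\cdot,0)\|+C\tau^{1/2}\|w\|_{L^\infty}\|z\|_\cX^2 .
\]
The function $w$ solves $w_x+\frac i2|w|^2w=z$ with $w=0$ at $x=0$. So $|w|\le\sqrt L\|z\|$, and by Gronwall's inequality the map $z\mapsto w$ is Lipschitz from bounded sets of $L^2$ to $L^\infty$. This gives the a priori bound. The same estimate for differences gives uniqueness and Lipschitz dependence.

For data in $H^2\cap H^1_0$, the equation $iu_t+u_{xx}+i|u|^2u_x=0$ with zero Dirichlet values has a local solution in $C_t(H^2\cap H^1_0)$ \cite[Theorem 1.1]{ho16}. The function $e^{-im/2}q$ satisfies this equation after the reflection $x\mapsto L-x$. Now $z_x$ solves a Dirichlet problem with forcing $2izz_x\bar w+iz^2\bar w_x$, and the preceding estimate for it is linear in the norms of $z_x$. Thus the $H^2$ solution continues as long as its $H^1$ norm is bounded. General data are obtained by approximation.

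Finally, $q_0\in\cD$ means that $z(\cdot,0)$ lies in the domain of the Neumann Laplacian. Then $\|z(\cdot,d)-z(\cdot,0)\|\le C|d|$. The Lipschitz estimate for $q(\cdot,t+d)$ and $q(\cdot,t)$ shows that, locally in time, $z_t\in L^\infty_tL^2$ and $g_1,f_1\in H^1$. By (\ref{wz}), $z(\cdot,t)$ stays in the domain of the Neumann Laplacian.
\end{proof}

\hd{2.2 Balance laws}

Let $\eps$ be an $H^2$ solution of $i\eps_t+\eps_{xx}=F$ that vanishes at $x=0$. Let $\phi(x)$ be smooth and real, and suppose that $\eps$ vanishes at $L$ or that $\phi$ vanishes near $L$. Multiplying by $2\phi\bar\eps_x+\phi'\bar\eps$ gives
\be\label{mult}
\begin{split}
\frac d{dt}\int\phi\im(\bar\eps\eps_x)={}&\phi(0)|\eps_x(0)|^2-\phi(L)|\eps_x(L)|^2\\
&+\int\big(2\phi'|\eps_x|^2+\phi''\re(\bar\eps\eps_x)\big)+\re\int\bar F(2\phi\eps_x+\phi'\eps).
\end{split}
\ee
For $\eps=v$ the last term equals $-\frac14\frac d{dt}\int\phi\rho^2-\frac18\int\phi'\rho^3$, because $\rho_t=-2j_x$. With $J_\phi=\int\phi\,(j+\frac14\rho^2)$ we obtain
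\be\label{Jphi}
J_\phi'=\phi(0)|g_1|^2-\phi(L)|f_1|^2+2\int\phi'\Big(|v_x|^2-\frac{\rho^3}{16}\Big)-\frac12\int\phi'''\rho .
\ee
Denote $J_\phi$ by $P$ when $\phi=1$ and by $J$ when $\phi=x$. Then
\be\label{PJ}
P'=|g_1|^2-|f_1|^2,\qquad J'=2E-L|f_1|^2 .
\ee
Since $\frac d{dt}\int x^2\rho=4J-\int x\rho^2$, we also have, for $t\ge0$,
\be\label{virial}
\int_0^t\!\!\int x\rho^2\,dx\,dt'+4L\int_0^t(t-t')|f_1(t')|^2dt'\le ML^2+4tJ(0)+4Et^2 .
\ee
These relations and the conservation of $M$ and $E$ extend to all solutions by Proposition \ref{local}. Inequality (\ref{virial}) contains the known fact that $E<0$ forces $T_+<\infty$.

\hd{2.3 The soliton and its distance from the boundary}

In this subsection time is fixed and $0<M\le2\pi+1$. The constants here and in 2.4 are absolute. Let
\[
Q(x)=2\sqrt{\sech2x},\qquad\text{so that}\qquad Q''-Q+\tfrac3{16}Q^5=0,\quad\int_{\mathbb R}Q^2=2\pi .
\]
Define
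\begin{gather*}
\theta=\frac{\pi m}M,\qquad \kap=\frac\pi{M^2}\int\rho^2\sin\theta,\qquad
\beta=\frac M2\Big(\frac{M^2}{4\pi^2}-1\Big),\qquad H=E+\beta\kap^2,\\
W=v_x-\kap v\cos\theta,\qquad r=\rho-\frac{2M}\pi\kap\sin\theta,\qquad \|r\|_*^2=\int r^2\rho .
\end{gather*}
Note that $r_x=2\re(\bar vW)$, $j=\im(\bar vW)$ and $\int r\rho\sin\theta=0$.

\begin{lemma}\label{coer}
We have
\be\label{ident}
\|v_x\|^2=\|W\|^2+\tfrac12M\kap^2,\qquad \|W\|^2-\tfrac1{16}\|r\|_*^2=H,\qquad \|W\|^2\le2H .
\ee
If $M\ge2\pi$ and $E\ge0$, then
\be\label{Pk}
\Big|\int\rho^2-16\kap\Big|+|P-4\kap|+\big|\|q_x\|-\sqrt{10\pi}\,\kap\big|\le C\sqrt H .
\ee
\end{lemma}

\begin{proof}
We use $dm=\rho\,dx$. Expanding $|W|^2$ and integrating $\kap\rho_x\cos\theta$ by parts gives the first identity. The orthogonality of $r$ gives $\int\rho^3=\|r\|_*^2+(2M\kap/\pi)^2M/2$, and the second identity follows.

Since $\rho=0$ on every interval where $m$ is constant, $r$ is a continuous function of $m\in[0,M]$. Its sine series is $\sum_{n\ge2}r_n\sin(n\pi m/M)$. Let
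\[
\zeta(m)=\sum_{n\ge2}\frac M{n\pi}r_n\cos\frac{n\pi m}M .
\]
Then $\zeta'=-r$, $\|\zeta\|_{L^2(0,M)}\le\frac M{2\pi}\|r\|_*$ and $\|\zeta\|_{L^\infty}\le C\|r\|_*$. As $r$ vanishes at both ends,
\be\label{dual}
\|r\|_*^2=\int r_x\,\zeta(m)=2\re\int\bar vW\zeta(m).
\ee
Hence $\|r\|_*\le\frac M\pi\|W\|$. Since $(M/4\pi)^2<\frac12$, this proves (\ref{ident}).

Now let $M=2\pi+\alpha$ with $0\le\alpha\le1$, and $E\ge0$. Then $\alpha\le\beta\le2\alpha$, so $\alpha\kap^2\le H$. Estimate (\ref{Pk}) follows from
\[
\int\rho^2=\Big(\frac{2M}\pi\Big)^2\kap+O(\|r\|_*),\qquad
\|q_x\|^2=10\|v_x\|^2-9E+\frac32\int\rho j,
\]
and the bounds $\int|j|\le C\|W\|$, $\int\rho|j|\le4\|v_x\|\|W\|$.
\end{proof}

If $M=2\pi$, then $E>0$, since $W=0$ and $v(0)=0$ would force $v=0$. For the rest of this section we assume
\[
M=2\pi+\alpha,\qquad 0\le\alpha\le1,\qquad E>0 .
\]
Let $x_c$ be the least point at which $\theta=\pi/2$, and put
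\[
y=\kap x_c,\qquad \eta=\frac{\sqrt H}\kap,\qquad \Lam=\log\frac1\eta,\qquad D=H-16\kap^2e^{-2y}.
\]
The substitution $v\mapsto\kap^{-1/2}v(x/\kap,t/\kap^2)$ preserves (\ref{veq}), $M$, $J$, $\int x\rho^2$, $y$ and $\eta$. It divides $P$ by $\kap$, divides $E,H,D$ by $\kap^2$, and replaces $L$ by $\ell=\kap L$. We refer to it as the normalization $\kap=1$.

\begin{lemma}\label{prof}
There is $\eta_0>0$ such that the following holds if $\eta\le\eta_0$ and $\kap=1$.

{\rm(a)} We have $e^{-y}+e^{y-\ell}\le C\eta$ and
\[
\big||v(x)|-Q(x-y)\big|\le C\eta,\qquad \min(\theta,\pi-\theta)\le C(e^{-2|x-y|}+\eta^2).
\]

{\rm(b)} We have $\int x\rho^2\ge16y(1-C\eta)$ and $|J-4y|\le C(\eta y+\eta^2\ell)$.

{\rm(c)} There is a complex number $c$ such that $2|c|^2=16e^{-2y}+O(\eta^{5/2})$ and
\[
\|v-2c\sinh x\|_{H^1(0,\Lam/4)}^2\le4D+C\eta^{5/2},\qquad
\int_{x\ge y+\Lam/2}|W|^2\le D+C\eta^{5/2}.
\]
In particular $D\ge-C\eta^{5/2}$.
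\end{lemma}

\begin{proof}
(a) Integrating $r_x=2\re(\bar vW)$ from either end gives $|r|\le C\eta\sqrt{\sin\theta}$. Also $\theta_x=2\sin\theta+\frac\pi Mr$. In particular $\theta_x>0$ at $y$, so $y$ is the only point where $\theta=\pi/2$, and it depends continuously on $v$.

On $[0,y]$ let $G=\sqrt{\tan(\theta/2)}$. Where $\theta>0$ we have $G_x=G\theta_x/(2\sin\theta)$ and $G\le\sqrt{\sin\theta}$. Hence $G_x=G+O(\eta)$ almost everywhere. As $G(y)=1$,
\[
G(x)=e^{x-y}+O(\eta),\qquad 0\le x\le y .
\]
In the same way $\sqrt{\cot(\theta/2)}=e^{y-x}+O(\eta)$ on $[y,\ell]$. This gives the bound on $\theta$, and evaluation at $0$ and $\ell$ gives the first bound. It also gives $\sqrt{\sin\theta}=\sqrt{\sech2(x-y)}+O(\eta)$. Since $|v|=\sqrt{(2M/\pi)\sin\theta}+O(\eta)$ and $\alpha\le\eta^2$, the bound on $|v|$ follows.

(b) By (\ref{Pk}), $y\int\rho^2=16y+O(\eta y)$. On the set $|x-y|\le\Lam$ we have $\rho^2=Q^4+O(\eta Q^3+\eta^4)$, with $Q=Q(x-y)$. As $Q$ is even, this set contributes $O(\eta)$ to $\int(x-y)\rho^2$. Outside it, both $\rho$ and the mass are $O(\eta^2)$. So the part on the left contributes $O(\eta^4y)$, and the part on the right contributes a number in $[0,C\eta^4\ell]$. Finally $|\int xj|\le\|xv\|\|W\|\le C\eta(y+\eta\ell)$.

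(c) Extend $W$ by zero to $(0,\infty)$ and put
\[
c=\int_0^\infty We^{-x}dx,\qquad R=W-2ce^{-x}.
\]
Then $|c|\le C\eta$, $R$ is orthogonal to $e^{-x}$, and $\|W\|^2=2|c|^2+\|R\|^2$.

Let $x_1=y-\Lam/2$, so that $e^{-x_1}\le C\eta^{1/2}$. Integrate
\[
(ve^{-x})_x=We^{-x}+(\cos\theta-1)ve^{-x}
\]
over $[0,x_1]$. There $\theta\le C\eta$, and $\int_0^{x_1}|v|e^{-x}\le C\eta\Lam$ by (a). Thus $v(x_1)e^{-x_1}=c+O(\eta^{3/2})$. By (a) again, $|v(x_1)|=\sqrt8e^{x_1-y}+O(\eta)$. Hence $|c|=\sqrt8e^{-y}+O(\eta^{3/2})$, which gives the first assertion.

Let $I=\{|x-y|\le\Lam/2\}$. The mass outside $I$ is $O(\eta)$, and $\|W-R\|_{L^2(x_1,\infty)}\le C\eta^{3/2}$. Splitting the integral in (\ref{dual}) accordingly gives $\|r\|_*\le\frac M\pi\|R\|_{L^2(I)}+C\eta^{3/2}$. So (\ref{ident}) yields
\be\label{Rest}
\|R\|^2-\tfrac12\|R\|^2_{L^2(I)}\le D+C\eta^{5/2}.
\ee
This proves the bound on $W$.

Put $\eps_0(x)=-\int_x^\infty e^{x-x'}R(x')dx'$. Then $\eps_0(0)=0$ and $\eps_0'-\eps_0=R$, so $\|\eps_0\|_{H^1}=\|R\|$. The function $d=v-2c\sinh x-\eps_0$ satisfies $d(0)=0$ and $d'-d=(\cos\theta-1)v$. By (a) the right side is $O(\eta^5e^{5x})$ on $[0,\Lam/4]$. Hence $\|d\|_{H^1(0,\Lam/4)}\le C\eta^3$, and (\ref{Rest}) completes the proof.
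\end{proof}

\hd{2.4 The Neumann value}

\begin{lemma}\label{flux}
There is $\eta_1>0$ with the following property. Let $q$ be an $H^2$ solution, let $\kap,y,\eta,\Lam,H,D$ be evaluated at a time $t_0$, and suppose that $\eta\le\eta_1$. Put $\tau=\eta^{-1/16}\kap^{-2}$. Then $q$ exists on $[t_0,t_0+\tau]$, on this interval $\kap(t)=\kap(1+O(\eta))$, and
\begin{gather}
\int_{t_0}^{t_0+\tau}(|g_1|^2+|f_1|^2)\,dt\le C\tau\kap H,\label{crude}\\
-CH\eta^{1/64}\le\frac1{2\kap\tau}\int_{t_0}^{t_0+\tau}|g_1|^2dt-16\kap^2e^{-2y}\le C\Big(\frac{|D|}\Lam+H\eta^{1/64}\Big).\label{sharp}
\end{gather}
\end{lemma}

\begin{proof}
Take $t_0=0$ and normalize $\kap(0)=1$. Then $H=\eta^2$ and $\tau=\eta^{-1/16}$. Fix a smooth function $\chi$ that equals $1$ on $[0,\frac12]$ and vanishes for $x\ge1$.

\emph{The scale is almost constant.} As long as $\frac12\le\kap(t)\le2$, we have $\eta(t)\le2\eta$. By Lemma \ref{prof}(a) and the relation $v_x=W+\kap v\cos\theta$, the $H^1$ norms of $v$ on $(0,1)$ and on $(\ell-1,\ell)$ are $O(\eta)$. Apply (\ref{Jphi}) with $\phi=\chi(x)$ and $\phi=\chi(\ell-x)$. This gives
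\[
\int_0^t(|g_1|^2+|f_1|^2)\le C\eta^2(1+t).
\]
By (\ref{PJ}) and (\ref{Pk}), $\kap(t)=1+O(\eta)$ for $t\le\tau$. A continuity argument proves this on all of $[0,\tau]$, together with the existence of $q$ and (\ref{crude}). Also $\eta(t)^2=\eta^2+O(\eta^3)$.

\emph{The tail rotates uniformly.} Let $A=\Lam/8$, and let $c(t)$ be the number given by Lemma \ref{prof}(c) at time $t$. Replacing $\kap(t)^{1/2}\sinh(\kap(t)x)$ by $\sinh x$ causes an error $O(\eta^2\Lam e^A)=O(\eta^{3/2})$. Therefore
\be\label{tail}
\|v(t)-2c(t)\sinh x\|^2_{H^1(0,A+1)}\le C\big|\eta^2-2|c(t)|^2\big|+C\eta^{5/2}\le C\eta^2 .
\ee
In particular $\|v\|_{H^1(0,A+1)}\le C\eta^{7/8}$, so $\|F\|_{L^2(0,A+1)}\le C\eta^2$.

Choose a real $\psi\in C_c^\infty(A,A+1)$ with $\int2\psi\sinh x=1$ and $\|\psi\|_{C^2}\le Ce^{-A}=C\eta^{1/8}$. Let $\gamma(t)=\int\psi v$. By (\ref{tail}) and (\ref{veq}),
\[
\gamma=c(t)+O(\eta^{9/8}),\qquad i\gamma'=-\int\psi''v+\int\psi F=-c(t)+O(\eta^{9/8}).
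\]
Thus $i\gamma'+\gamma=O(\eta^{9/8})$, and
\be\label{rot}
c(t)=e^{it}c(0)+O(\eta^{17/16}),\qquad 0\le t\le\tau .
\ee

\emph{The remainder carries little flux.} Let $A_1=\Lam/32$ and
\[
\eps=v-2c(0)e^{it}\sinh x,\qquad h(t)=\eps_x(0,t)=g_1(t)-2c(0)e^{it}.
\]
Then $i\eps_t+\eps_{xx}=F$ and $\eps(0,t)=0$. By (\ref{tail}) and (\ref{rot}),
\[
\|\eps(t)\|^2_{H^1(0,A_1)}\le C(|D|+\eta^{33/16})\le C\eta^2 .
\]
Identity (\ref{mult}) with $\phi=\chi(x/A_1)$ now gives
\be\label{h2}
\frac1\tau\int_0^\tau|h|^2dt\le\frac C\Lam(|D|+\eta^{33/16})+C\eta^3 .
\ee

For the cross term let $\omega(t)=\int\chi(x/A_1)e^{-x}\eps\,dx$, which is $O(\eta)$. Two integrations by parts give
\[
i\omega'+\omega=h+O(\eta e^{-A_1/2})=h+O(\eta^{65/64}).
\]
Since $(i\omega'+\omega)e^{-it}=i(\omega e^{-it})'$, the mean of $he^{-it}$ over $[0,\tau]$ is $O(\eta^{65/64})$. Consequently
\[
\frac1\tau\int_0^\tau|g_1|^2dt=4|c(0)|^2+\frac1\tau\int_0^\tau|h|^2dt+O(\eta^{2+1/64}).
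\]
As $4|c(0)|^2=32e^{-2y}+O(\eta^{5/2})$, this and (\ref{h2}) prove (\ref{sharp}).
\end{proof}

\section{The Riemann-Hilbert problem and its range of validity}

\hd{3.1 The spectral functions}

Let $q_0\in\cD$ and $0<T<T_+$. We use the Zakharov-Shabat form of the Lax pair \cite{kn,ps}. Its spectral parameter is $\lam=\xi^2$, where $\xi$ is the parameter of \cite{xf}. With $\sigma_3=\operatorname{diag}(1,-1)$, system (\ref{wz}) is the compatibility condition of
\be\label{lax}
\Phi_x=(-i\lam\sigma_3+U)\Phi,\qquad \Phi_t=(-2i\lam^2\sigma_3+V)\Phi,
\ee
where
\[
U=\begin{pmatrix}0&w\\-\frac i2\bar z&0\end{pmatrix},\qquad V=2\lam U-iU_x\sigma_3-iU^2\sigma_3 .
\]
At both ends $w=z_x=0$, so that
\[
V=\begin{pmatrix}0&iz\\-i\lam\bar z&0\end{pmatrix},\qquad x=0,\ L .
\]
Let $\Phi(x,t,\lam)$ be the solution of (\ref{lax}) with $\Phi(0,0,\lam)=\id$. It is entire in $\lam$, and $\det\Phi=1$.

\begin{definition}
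The spectral functions are
\[
s(\lam)=\Phi(L,0,\lam),\qquad S(\lam)=\Phi(0,T,\lam),\qquad S_L(\lam)=\Phi(L,T,\lam)s(\lam)^{-1}.
\]
\end{definition}

They are determined by linear ordinary differential equations in terms of $q_0$, $g_1$ and $e^{-iM}f_1$, respectively. The product $S_LsS^{-1}$ is the transfer matrix of the first equation of (\ref{lax}) at time $T$. This is the global relation.

As in \cite{fi,xf}, we attach eigenfunctions to the corners $(0,T)$, $(0,0)$, $(L,0)$, $(L,T)$, numbered in this order. With $\vartheta=\lam x+2\lam^2t$ they are $\mu_k=\Phi\Gamma_ke^{i\vartheta\sigma_3}$, where
\begin{gather*}
\Gamma_1=S^{-1}e^{-2i\lam^2T\sigma_3},\qquad \Gamma_2=\id,\qquad \Gamma_3=s^{-1}e^{-i\lam L\sigma_3},\\
\Gamma_4=(S_Ls)^{-1}e^{-i(\lam L+2\lam^2T)\sigma_3}.
\end{gather*}
Thus $\mu_k=\id$ at the $k$th corner. Writing $[\,\cdot\,]_1$ and $[\,\cdot\,]_2$ for the columns of a matrix, put $B_0=\id$ and
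\begin{align*}
B_1&=([\Gamma_2]_1,[\Gamma_4]_2),& B_2&=([\Gamma_1]_1,[\Gamma_3]_2),\\
B_3&=([\Gamma_3]_1,[\Gamma_1]_2),& B_4&=([\Gamma_4]_1,[\Gamma_2]_2).
\end{align*}

\hd{3.2 The Riemann-Hilbert problem}

Let $\Omega_0=\{|\lam|<\varrho\}$. For $k=1,\dots,4$ let $\Omega_k$ be the part of the $k$th open quadrant where $|\lam|>\varrho$.

\begin{theorem}\label{rhp}
Let $q_0\in\cD$ and $0<T<T_+$. If $\varrho$ is large, then $B_k$ is invertible on $\overline{\Omega_k}$ for each $k$, and for $0\le x\le L$, $0\le t\le T$ the following problem has exactly one solution $\Psi$.
\begin{itemize}
\item The restriction $\Psi_k$ of $\Psi$ to $\Omega_k$ is analytic and extends continuously to $\overline{\Omega_k}$.
\item On the common boundary of $\Omega_k$ and $\Omega_l$,
\[
\Psi_k=\Psi_l\,e^{-i\vartheta\sigma_3}B_l^{-1}B_ke^{i\vartheta\sigma_3}.
\]
\item $\Psi=\id+O(1/\lam)$ as $\lam\to\infty$.
\end{itemize}
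For $0<x<L$ the solution of (\ref{dnls})-(\ref{data}) is given by
\[
q=w\exp\Big(i\int_0^x|w|^2\Big),\qquad w=2i\lim_{\lam\to\infty,\ \arg\lam=\pi/4}\lam\Psi_{12}.
\]
\end{theorem}

\begin{proof}
Put $\Psi_k=\Phi B_ke^{i\vartheta\sigma_3}$. For $k\ge1$ each column of $\Psi_k$ is a column of one of the eigenfunctions. We follow it from its corner, first vertically and then horizontally. The corners were chosen so that, for $\lam$ in the $k$th closed quadrant, the exponentials in the Volterra equations along this path have modulus at most one.

On the vertical and horizontal parts, respectively, factor out on the left the matrices
\[
\id+\begin{pmatrix}0&z/(4\lam^2)\\ \bar z/(4\lam)&0\end{pmatrix},\qquad \id+\frac{\sigma_3U}{2i\lam}.
\]
Since $g_1,f_1\in H^1(0,T)$ and $U(\cdot,t)\in H^1(0,L)$, this replaces $V$ and $U$ by matrices with $L^1$ norm $O(1/\lam)$. Hence $\Psi_k=\id+O(1/\lam)$ on $\overline{\Omega_k}$. In particular $\det B_k=\det\Psi_k\ne0$ there if $\varrho$ is large.

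The jump relations hold by construction. If $\tilde\Psi$ is another solution, then $\tilde\Psi\Psi^{-1}$ is entire and tends to $\id$, so $\tilde\Psi=\Psi$. Finally, in $\Omega_1$,
\[
\Psi_{12}(x)=e^{2i\lam(L-x)}\Psi_{12}(L)-\int_x^Le^{2i\lam(x'-x)}(w\Psi_{22})(x')\,dx',
\]
which gives the stated limit.
\end{proof}

The only remaining condition is $T<T_+$. The next theorem is our main result.

\begin{theorem}\label{main}
Consider problem (\ref{dnls})-(\ref{data}) with $q_0\in H^1_0(0,L)$.

{\rm(i)} If $M\le2\pi$, the solution is global. If $M=2\pi$ and $\|q_0'\|\le N$, then
\[
\|q_x(t)\|\le C(L,N)\,e^{E|t|/2},\qquad t\in\mathbb R .
\]

{\rm(ii)} If $M=2\pi+\alpha$ with $0<\alpha\le1$, $E>0$ and $\|q_0'\|\le N$, then
\[
T_+\ge\frac1E\Big(\log\frac1\alpha-C(L,N)\Big).
\]

{\rm(iii)} For every $E>0$ there are a solution of mass $2\pi$ and energy $E$, and a constant $\kap_\infty>0$, such that as $t\to+\infty$
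\begin{gather*}
\kap(t)=\kap_\infty e^{Et/2}\big(1+O(e^{-Et/512})\big),\qquad y(t)=\tfrac12Et+O(1),\\
\|q_x(t)\|=\sqrt{10\pi}\,\kap+O(1),\qquad
\sup_x\big||q(x,t)|-\kap^{1/2}Q(\kap x-y)\big|=O(\kap^{-1/2}),\\
\int_0^t|g_1|^2=4\kap+O(1),\qquad \int_0^t|f_1|^2=O(1).
\end{gather*}

{\rm(iv)} For every $E>0$ there are constants $\alpha_0,N,C>0$, depending on $E$ and $L$, with the following property. For each $\alpha\in(0,\alpha_0)$ there is $q_0\in\cD$ with mass $2\pi+\alpha$, energy $E$ and $\|q_0'\|\le N$ such that
\[
\Big|T_+-\frac1E\log\frac1\alpha\Big|\le C .
\]

In particular, for $q_0\in\cD$ the representation of Theorem \ref{rhp} holds for every $T$ if $M\le2\pi$. For $E>0$ and $\|q_0'\|\le N$ it holds on $[0,T]$ if $M-2\pi\le C(L,N)^{-1}e^{-ET}$, and this order of magnitude is sharp as $T\to\infty$.
\end{theorem}

\begin{proof}
\mbox{}
\hd{Proof of (i) and (ii)}

The map $q(x,t)\mapsto\bar q(L-x,-t)$ preserves the problem, so we may take $t\ge0$. If $0<M<2\pi$, then $\beta<0$, and (\ref{ident}) bounds $\kap$ and $\|v_x\|$ in terms of $E$ and $M$.

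Let $M=2\pi+\alpha$ with $0\le\alpha\le1$, and $E>0$. Consider a time at which $\beta\kap^2\le1$, so that $H\le E+1\le C$. If $\eta>\eta_0$, then $\kap\le C$. If $\eta\le\eta_0$, we use Lemma \ref{prof}(a) and (b), the bound $y\le\kap L$, and (\ref{PJ}). They give
\[
\kap\le C\sqrt He^y,\qquad 4y\le J+CL\sqrt H\le2Et+C .
\]
In both cases $\kap\le C_1e^{Et/2}$, where $C_1=C_1(L,N)$ may be taken larger than $\kap(0)$. For $\alpha=0$ this holds at all times, and (\ref{Pk}) gives (i). For $\alpha>0$, the condition $\beta\kap^2\le1$ persists by continuity as long as $\beta C_1^2e^{Et}<1$. This gives (ii).

\hd{A family of concentrated data}

Fix $E>0$ and $K\ge1$, and let $Y$ be a large parameter. We treat two cases together:
\be\label{cases}
\alpha=0,\qquad\text{or}\qquad(1+K^{-1})\alpha=16e^{-2Y}.
\ee
On $x\ge0$ let $Q_\pm=Q(x\mp Y)$, and let $Q_Y$ be the function $Q_+-Q_-$, cut off smoothly between $3Y$ and $4Y$. Choose $\nu>0$ so that $\nu Q_Y$ has mass $2\pi+\alpha$. Then $\nu=1+O(Ye^{-2Y})$.

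To compute the energy, let $\mathcal A(u)=\int_0^\infty(u_x^2+u^2-\frac1{16}u^6)$. The cutoff changes $\mathcal A$ by $O(e^{-4Y})$. We use the equation for $Q$, the value $\int_{\mathbb R}Q^6=16\pi$, and the bound $\int_0^\infty Q_+^4Q_-^2=O(e^{-4Y})$. This gives
\[
\mathcal A(Q_Y)=2\pi+\frac3{16}\int_0^\infty Q_+^5Q_-+O(e^{-4Y})=2\pi+16e^{-2Y}+O(e^{-4Y}).
\]
In the last step we used $Q_-=\sqrt8e^{-Y-x}(1+O(e^{-4Y}))$ and
\[
\frac3{16}\int_{\mathbb R}Q^5e^{-x}=\int_{\mathbb R}(Q-Q'')e^{-x}=2\sqrt8 .
\]
Similarly, the derivative of $\mathcal A(\nu Q_Y)$ in $\nu$ at $\nu=1$ is $O(e^{-2Y})$. So the energy $E_Y$, and the functionals $P$ and $J$, of $v=\nu Q_Y$ satisfy
\be\label{EY}
E_Y=16e^{-2Y}-\alpha+O(Y^2e^{-4Y}),\qquad |P-4|+|J-4Y|=O(Y^2e^{-2Y}).
\ee

Let $\kap_0=\sqrt{E/E_Y}$, and consider the solution with
\be\label{final}
v(x,0)=\nu\kap_0^{1/2}Q_Y(\kap_0x).
\ee
For large $Y$ we have $q(\cdot,0)\in\cD$, with mass $2\pi+\alpha$ and energy $E$. As $Y\to\infty$ with $K$ fixed, (\ref{EY}) and (\ref{Pk}) give
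\[
\log\kap_0=Y+O(1),\qquad \kap(0)/\kap_0\to1,\qquad P(0)/\kap_0\to4 .
\]
In the second case of (\ref{cases}) we also have $\alpha\kap_0^2\to KE$.

\hd{The family backward in time}

Put $a=1/512$ and $\delta=a/(10(K+1))$. Fix a smooth $\phi$ on $[0,L]$ with
\[
\phi(x)=x\ \text{near}\ 0,\qquad \phi(L)=0,\qquad -\delta\le\phi'\le1 .
\]
Define the functions of time
\[
X=P^2e^{-J_\phi/2},\qquad \Delta=E+\frac{\beta P^2}{16}-X,\qquad b=e^{-aJ_\phi}.
\]
We shall take a number $J_*$ large, and then $Y$ large. Until $J_*$ is fixed, constants depend only on $E,L,K$. We claim that, as $t$ decreases from $0$, the inequalities
\be\label{boot}
\Delta\le b,\qquad H\le4(K+1)E,\qquad y\le2\log\kap
\ee
hold until $J_\phi$ reaches the value $J_*$.

At $t=0$ we have $J_\phi=J$, and (\ref{EY}) gives $\Delta(0)=O(Y^2e^{-2Y})\le b(0)/2$. The other two inequalities are strict at $t=0$, since $H\le(K+1)E+o(1)$ and $\kap_0x_c\le Y+1$.

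Suppose that (\ref{boot}) and $J_\phi\ge J_*$ hold on an interval $[t_1,0]$. Since $|J_\phi|\le C(\kap+1)$, the scale $\kap$ is large there, and $\eta$ is comparable to $1/\kap$. By Lemma \ref{prof}(a), on the set where $\phi(x)\ne x$ we have $\rho=O(\kap^{-1})$, and the mass is $O(\kap^{-2})$. With Lemma \ref{prof}(b) and (\ref{Pk}) this gives
\begin{gather*}
J_\phi=J+O(\kap^{-1})=4y+O(\kap^{-1}\log\kap),\\
X=16\kap^2e^{-2y}+O(\kap^{-1/2}),\qquad \Delta=D+O(\kap^{-1/2}).
\end{gather*}
Lemma \ref{prof}(c) then gives $\Delta\ge-C\kap^{-1/2}$. Hence $E/2\le X\le5(K+1)E$. The lower bound on $X$ implies $e^{J_\phi/4}\le C\kap$, and therefore
\be\label{small}
\kap^{-1/64}\le Cb^2,\qquad |\Delta|\le b,\qquad y\le\log\kap+C .
\ee
This improves the third inequality in (\ref{boot}).

Next, (\ref{Jphi}) reads
\[
J_\phi'=2E-2\int(1-\phi')|v_x|^2+O(\kap^{-2}).
\]
We have $|v_x|^2\le|W|^2+\kap\rho_x\cos\theta$. After an integration by parts, the second term contributes $O(\kap^{-1})$ to the integral. The first term is controlled by Lemma \ref{prof}(c). We obtain
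\be\label{Jder}
2E-2(1+\delta)\Delta-Cb^2\le J_\phi'\le2E+Cb^2 .
\ee
In particular $E\le J_\phi'\le3E$. In the identity
\be\label{Psq}
P^2=\frac{E-\Delta}{e^{-J_\phi/2}-\beta/16}
\ee
the denominator is thus positive and decreasing in $t$. Hence $P(t)^2\le\frac32P(0)^2$ and $H\le2(K+1)E$. This improves the second inequality in (\ref{boot}), and it shows that the solution stays bounded in $H^1$.

It remains to exclude $\Delta(t_1)=b(t_1)$. Suppose this equality holds, and apply Lemma \ref{flux} at $t_1$. Here $\tau\le C\kap^{-31/16}$. On the part of $[t_1,t_1+\tau]$ where $t\le0$, the function $P$ varies by $O(1)$ and $J_\phi$ by $O(\tau)$. So $X$, $\Delta$ and $b$ vary by $O(\kap^{-1})=O(b^2)$. Since $\Delta(0)\le b(0)/2$, it follows that $t_1+\tau<0$.

From now on $X,b,\Lam$ on the right of an inequality are evaluated at $t_1$. By (\ref{sharp}) and (\ref{small}),
\[
\frac1\tau\int_{t_1}^{t_1+\tau}\frac{2|g_1|^2}P\,dt\le X+\frac{Cb}\Lam+Cb^2 .
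\]
We insert this, the inequality $P'\le|g_1|^2$, and (\ref{Jder}) into
\[
\Delta'=-2(E-\Delta)\frac{P'}P+\frac12XJ_\phi' .
\]
The result is
\begin{align*}
\frac{\Delta(t_1+\tau)-\Delta(t_1)}\tau&\ge-(E-b)X+X\big(E-(1+\delta)b\big)-\frac{Cb}\Lam-Cb^2\\
&=-\delta Xb-\frac{Cb}\Lam-Cb^2 .
\end{align*}
On the other hand, $b'=-aJ_\phi'b$, so the mean of $b'$ is at most $-aEb+Cb^2$. Since $\delta X\le aE/2$, we find $\Delta>b$ at $t_1+\tau$ when $J_*$ is large. This contradicts (\ref{boot}) and proves the claim.

We now fix $J_*$. The solution exists back to a time $t_*<0$ with $J_\phi(t_*)=J_*$. Integrating $|J_\phi'-2E|\le Cb$ and using $J_\phi'\ge E$, we get
\be\label{Jint}
|J_\phi(t)-J_\phi(t')-2E(t-t')|\le Cb(t'),\qquad t_*\le t'\le t\le0 .
\ee
Since $J_\phi(0)=4Y+o(1)$, and by (\ref{Psq}) and (\ref{Pk}),
\be\label{start}
|t_*|=\frac{2Y}E+O(1),\qquad \|q_x(t_*)\|\le N,
\ee
where $N$ does not depend on $Y$.

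\hd{Proof of (iii)}

Take $\alpha=0$, $K=1$ and $Y=Y_n\to\infty$. Translate time so that $t_*$ becomes $0$, and call the resulting solutions $q_n$. The estimates just proved hold on intervals $[0,T_n]$ with $T_n\to\infty$. There $J_*+Et\le J_\phi\le J_*+3Et$, and
\be\label{qn}
16\kap^2e^{-2y}=E+O(b),\qquad |J_\phi-4y|+|J_\phi-J|=O(b),\qquad b\le e^{-aEt}.
\ee

On every compact time interval, $q_n$ is bounded in $L^\infty_tH^1_0$, $\partial_tq_n$ in $L^\infty_tH^{-1}$, and $\partial_xq_n$ in $L^4_{x,t}$. A subsequence therefore converges locally uniformly, and weakly in $H^1$ at each time. The limit $q$ is a solution on $[0,\infty)$ in the sense of 2.1. Its mass is $2\pi$, and its energy $E_\infty$ satisfies $0<E_\infty\le E$.

The quantities $\kap$, $J$ and $J_\phi$ converge at each time. For large $t$ the limit has $\eta\le\eta_0$, so $y$ converges as well. Thus (\ref{Jint}) and (\ref{qn}) hold for $q$ at large times. Lemma \ref{prof}(c), applied to $q$, gives $E_\infty\ge16\kap^2e^{-2y}-o(1)$ as $t\to\infty$. Hence $E_\infty=E$.

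By (\ref{Jint}), $J_\phi-2Et$ converges at the rate $e^{-aEt}$. The formulas for $y$ and $\kap$ now follow from (\ref{qn}). Those for $\|q_x\|$ and $|q|$ follow from (\ref{Pk}) and Lemma \ref{prof}(a). Finally $J=2Et+O(1)$, so (\ref{PJ}) and (\ref{Pk}) give the formulas for $f_1$ and $g_1$.

\hd{Proof of (iv)}

Take the second case of (\ref{cases}), so that $2Y=\log(1/\alpha)+O(1)$ uniformly in $K$. We show that, if $K$ is large and then $\alpha$ is small, the solution with data (\ref{final}) does not exist on $[0,2]$. Assertion (iv) then follows from (\ref{start}), with $q(\cdot,t_*)$ as initial value. In this step the constants depend on $E$ and $L$ but not on $K$.

Suppose that the solution exists on $[0,2]$. Recall that
\be\label{P0}
J(0)=4Y+o(1),\qquad \alpha P(0)^2\to16KE\qquad(\alpha\to0).
\ee
By (\ref{virial}) with $t=2$, we have $\int_0^1|f_1|^2\le CY$, which is much smaller than $P(0)$. Let
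\[
\tilde P(t)=P(0)+\int_0^t|g_1|^2 .
\]
On $[0,1]$ we then have $\tilde P/2\le P\le\tilde P$. By (\ref{Pk}), $\kap$ is comparable to $\tilde P$. Hence $\eta^2=E\kap^{-2}+\beta$ is comparable to $\alpha$ on $[0,1]$, and Lemma \ref{prof}(a) gives $y\ge Y-C$.

Lemma \ref{prof}(b) and (\ref{virial}) with $t=1$ give
\[
16(1-C\sqrt\alpha)\int_0^1y\,dt\le16Y+C,\qquad\text{so that}\qquad\int_0^1y\,dt\le Y+C .
\]
By Chebyshev's inequality there is a constant $C_2$ for which the closed set
\[
\mathcal G=\{t\in[0,\tfrac34]:\ y(t)\le Y+C_2\}
\]
has measure at least $\frac12$.

Apply Lemma \ref{flux} at $t\in\mathcal G$. Here $\tau<\frac14$ and $e^{-2y}\ge\alpha/C$, while the error $\eta^{2+1/64}$ is $o(\alpha)$. The lower bound in (\ref{sharp}) gives $\int_t^{t+\tau}|g_1|^2\ge\alpha\kap^3\tau/C$. Since $\tilde P$ is comparable to $\kap(t)$ on $[t,t+\tau]$,
\[
\tilde P(t)^{-2}-\tilde P(t+\tau)^{-2}\ge\alpha\tau/C .
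\]
Cover $\mathcal G$ by non-overlapping intervals of this kind, each starting at the first point of $\mathcal G$ that is not to the left of the end of the previous one. Finitely many suffice, because $\kap$ is bounded on $[0,1]$. Their total length is at least $\frac12$, and $\tilde P$ is nondecreasing. Summing, we obtain $P(0)^{-2}\ge\alpha/C$. This contradicts (\ref{P0}) when $K$ is large.
\end{proof}

\begin{remark}
The solution in (iii) is obtained in $H^1_0$, as a limit of solutions in $\cD$. We have not shown that it is smoother, or that it is unique. Nor have we determined the rate of blow-up in (iv).
\end{remark}

\begin{remark}
The functions $u=e^{-im/2}q$ and $w=e^{-im}q$ solve the Chen-Lee-Liu and Gerdjikov-Ivanov equations
\[
iu_t+u_{xx}=i|u|^2u_x,\qquad iw_t+w_{xx}+iw^2\bar w_x+\tfrac12|w|^4w=0 .
\]
These transformations preserve the modulus of the solution, the zero boundary values, and the moduli of the Neumann values. Theorems \ref{rhp} and \ref{main} therefore carry over to both equations, with $E$ expressed in the new variable and a different constant in place of $\sqrt{10\pi}$.
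\end{remark}

\end{document}
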